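\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pal}{\textnormal{Pal}}

\begin{document}

\title{A counterexample to the binomial complexity conjecture for Arnoux--Rauzy sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two words are $k$-binomially equivalent if each word of length at most $k$ occurs equally often in both as a subsequence. Distinct factors of a Sturmian sequence are never 2-binomially equivalent, and the same holds for the Tribonacci sequence. Lejeune, Rigo and Rosenfeld conjectured that it holds for every Arnoux--Rauzy sequence. In this paper, we disprove the conjecture over every alphabet with at least 3 letters, even with 3-binomial in place of 2-binomial equivalence. We give an explicit word whose presence in the directive sequence forces two equivalent factors. We also prove that almost every Arnoux--Rauzy sequence has arbitrarily large 3-binomial classes of factors, and that its 3-binomial complexity is not even asymptotic to its factor complexity. Finally, we show that Cassaigne--Selmer sequences can have distinct 2-binomially equivalent factors as well.
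\end{abstract}

\section{Introduction}

The factor complexity $p_s(n)$ of a sequence $s$ counts its factors of length $n$. Rigo and Salimov \cite{rs} introduced the $k$-binomial complexity $b^k_s(n)$, in which two factors are identified when they have the same subsequences of length at most $k$, with the same multiplicities. Thus $b^1_s$ is the abelian complexity and $b^1_s\le b^2_s\le b^3_s\le\dots\le p_s$. They proved that $b^2_s=p_s$ for every Sturmian sequence $s$. Over larger alphabets, Sturmian sequences generalize to balanced sequences and to episturmian sequences \cite{djp}, the latter including the Arnoux--Rauzy sequences \cite{ar}. It is natural to ask which of these inherit the equality.

Vivion \cite{viv} proved that $b^2_s=p_s$ for all balanced sequences, for hypercubic billiard sequences and for two other classes. This covers the balanced episturmian sequences, which were classified by Paquin and Vuillon \cite{pv}, but no Arnoux--Rauzy sequence over 3 or more letters. Lejeune, Rigo and Rosenfeld \cite{lrr} gave a computer-assisted proof of the equality for the Tribonacci sequence, and made the following conjecture (see also \cite[Section 4.4]{lej} and \cite[Section 1]{viv}):
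\begin{quote}
\emph{Every Arnoux--Rauzy sequence $s$ satisfies $b^2_s=p_s$.}
\end{quote}
As far as we know, no ternary case other than Tribonacci had been decided. Vivion \cite[Section 7]{viv} raises the same question for Cassaigne--Selmer sequences, for which his numerical experiments suggest that the equality holds too.

We show that the conjecture is false, and that it remains false with $b^3_s$ in place of $b^2_s$. Over any alphabet with at least 3 letters, the counterexamples include fixed points of primitive morphisms, and almost every Arnoux--Rauzy sequence is a counterexample. We also answer the question on Cassaigne--Selmer sequences in the negative.

Our construction resembles the method of Paquin and Vuillon \cite{pv}. They use Justin's formula for the palindromic closure to turn a pattern in the directive sequence into two explicit factors which violate balance. We look instead for a pattern which produces two equivalent factors. Two ideas come from earlier work. Cassaigne, Ferenczi and Zamboni \cite{cfz} used long runs in the directive sequence to amplify imbalance, and Berth\'e, Cassaigne and Steiner \cite{bcs} and Andrieu \cite{and} prescribed differences of Parikh vectors by adjusting the ends of factors after each substitution. Our auxiliary vector $X$ plays a role similar to that of the boundary data in the templates of \cite{lrr}. The new step is to steer the second order counts exactly to zero, although the substitutions tend to expand them.

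We first recall the facts we need on binomial equivalence and episturmian sequences. Then, by adding letters on the left of a directive word, we transform any non-constant ternary factor into one which is 3-binomially equivalent to its reversal without being a palindrome. The results on Arnoux--Rauzy sequences follow. Finally, we adapt the computation to Cassaigne--Selmer sequences. All the calculations can be checked by hand.

\section{Preliminaries}

Let $\A$ be a finite alphabet, $\A^*$ the set of finite words and $\A^\omega$ the set of right infinite words, or \emph{sequences}. We write $|u|$ for the length of $u$, $|u|_a$ for the number of occurrences of the letter $a$ in $u$, and $\widetilde u$ for the reversal of $u$. The \emph{Parikh vector} of $u$ is $P(u)=(|u|_a)_{a\in\A}$. A word is \emph{non-constant} if it contains two different letters.

We denote by $\binom uf$ the number of occurrences of $f$ in $u$ as a subsequence. The words $u$ and $v$ are \emph{$k$-binomially equivalent}, written $u\sim_k v$, if $\binom uf=\binom vf$ whenever $|f|\le k$. Then $b^k_s(n)$ is the number of classes of $\sim_k$ among the factors of length $n$ of $s$. The following facts are standard.

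\begin{lem}\label{cong}
For all words $p,q,u,v$, we have $u\sim_k v$ if and only if $puq\sim_k pvq$. If $u\sim_k v$ and $\varphi$ is a morphism of $\A^*$, then $\varphi(u)\sim_k\varphi(v)$.
\end{lem}

\begin{proof}
Work in the ring of integer polynomials in the noncommuting variables $a\in\A$, modulo the monomials of degree greater than $k$. For $u=u_1\cdots u_n$, let
$$m(u)=(1+u_1)\cdots(1+u_n)=\sum_{|f|\le k}\binom uf f .$$
Then $u\sim_k v$ means $m(u)=m(v)$. The map $m$ is multiplicative and its values are invertible, which gives the first claim. The elements $m(\varphi(a))-1$ have no constant term, so $a\mapsto m(\varphi(a))-1$ defines a ring endomorphism. It sends $m(u)$ to $m(\varphi(u))$, which gives the second claim.
\end{proof}

A word $u$ is \emph{fair} if $\binom u{ab}=\binom u{ba}$ for all letters $a,b$ (see \cite{cer,ric}). Palindromes are fair, and so is $1222112$. Since $\binom{\widetilde u}{f}=\binom u{\widetilde f}$, fairness means that $u\sim_2\widetilde u$. The usual product identities for binomial coefficients give one more order.

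\begin{lem}\label{fair}
If $u$ is fair, then $u\sim_3\widetilde u$.
\end{lem}

\begin{proof}
Write $[f]=\binom uf$. We need $[f]=[\widetilde f\,]$ for $|f|=3$, which is trivial if $f$ is a palindrome. Let $a,b,c$ be distinct letters. Then
$$[a][bc]=[abc]+[bac]+[bca],\qquad [c][ba]=[cba]+[bca]+[bac].$$
Both left sides equal $[a][b][c]/2$, so $[abc]=[cba]$. Likewise,
$$[a][ab]=2[aab]+[aba]+[ab],\qquad [a][ba]=2[baa]+[aba]+[ba]$$
give $[aab]=[baa]$.
\end{proof}

Let $w^{(+)}$ be the shortest palindrome beginning with $w$. The operator $\Pal$ fixes the empty word and satisfies $\Pal(wa)=(\Pal(w)a)^{(+)}$ for $a\in\A$.

\begin{defi}[\cite{djp}]
The \emph{standard episturmian sequence} with \emph{directive sequence} $\Delta\in\A^\omega$ is the limit of $\Pal(w)$, where $w$ runs through the prefixes of $\Delta$. Any sequence with the same factors is called \emph{episturmian}, and we say that it is directed by $\Delta$. It is an \emph{Arnoux--Rauzy sequence} if every letter of $\A$ occurs infinitely often in $\Delta$.
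\end{defi}

An Arnoux--Rauzy sequence over $d$ letters has complexity $(d-1)n+1$.

For $a\in\A$, let $L_a$ be the morphism given by $L_a(a)=a$ and $L_a(b)=ab$ for $b\ne a$. For $v=v_1\cdots v_n$, let $L_v=L_{v_1}\circ\dots\circ L_{v_n}$. These morphisms are injective, and they act on Parikh vectors by integer matrices of determinant 1. We will use Justin's formula:

\begin{lem}[\cite{jus}]\label{justin}
For all $v,w\in\A^*$, we have $\Pal(vw)=L_v(\Pal(w))\,\Pal(v)$.
\end{lem}

In particular, $L_v(a)\Pal(v)=\Pal(va)$ begins with $\Pal(v)$ for every letter $a$. By induction on $|q|$, so does $L_v(q)\Pal(v)$ for every word $q$. Writing $\Pal(w)=puq$ in Lemma \ref{justin}, we get:

\begin{lem}\label{factor}
If $u$ is a factor of $\Pal(w)$, then $L_v(u)\Pal(v)$ is a factor of $\Pal(vw)$, and it begins with $\Pal(v)$.
\end{lem}

\section{Fair factors of episturmian sequences}

In this section, we construct fair factors which are not palindromes. The construction uses only the letters $1,2,3$.

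\begin{nota}
The triple $(x,y,z)$ is always one of $(1,2,3)$, $(2,3,1)$, $(3,1,2)$, so it is determined by $x$. For $u\in\{1,2,3\}^*$, we define $A(u)=(A_1,A_2,A_3)$ by
$$A_x=\binom u{yz}-\binom u{zy},$$
and we write $P(u)=(P_1,P_2,P_3)$.
\end{nota}

Thus $u$ is fair if and only if $A(u)=0$. Since $\binom u{yz}+\binom u{zy}=P_yP_z$, the pair $(P(u),A(u))$ determines the 2-binomial class of $u$, and
\begin{equation}\label{parity}
A_x\equiv P_yP_z \pmod 2 .
\end{equation}

\begin{defi}
Let $N\ge1$ and $0\le i,j\le N$. Write a non-constant word as $u=x^{k_0}a_1x^{k_1}a_2\cdots a_nx^{k_n}$, with $a_1,\dots,a_n\in\{y,z\}$. The \emph{$x$-insertion} $[x;N;i,j]$ maps $u$ to the non-constant word
$$u'=x^{k_0+i}\,a_1\,x^{k_1+N}\,a_2\cdots x^{k_{n-1}+N}\,a_n\,x^{k_n+j}.$$
Its \emph{label} is $x^N$. A \emph{chain} is a composition $T_m\circ\dots\circ T_1$ of insertions. Its label is the product of the labels of $T_m,\dots,T_1$, in this order.
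\end{defi}

We will often describe an insertion by the parameters
$$\sigma=i+j-N,\qquad \eta=i-j .$$
The possible pairs $(\sigma,\eta)$ are exactly the pairs of integers such that $N-|\sigma|-|\eta|$ is even and nonnegative. If this number is positive, then $i,j\ge1$.

\begin{exa}
The word $u=3111$ is a factor of $\Pal(1113)=1113111$, and $A(u)=(0,3,0)$. The insertion $[2;6;6,0]$ maps it to $u'=2^6\,3\,2^6\,1\,2^6\,1\,2^6\,1$. This is a factor of $\Pal(2^6\,1113)$, and $A(u')=(-12,3,-36)$.
\end{exa}

\begin{lem}\label{chain}
Let $T$ be a chain with label $v$. Then $T$ is injective and preserves $\sim_k$. It maps non-constant factors of $\Pal(w)$ to factors of $\Pal(vw)$.
\end{lem}

\begin{proof}
It suffices to treat one insertion. We have $x^{N-i}u'=L_x^N(u)x^j$ and $\Pal(x^N)=x^N$. The claims follow from the injectivity of $L_x$ and Lemmas \ref{cong} and \ref{factor}.
\end{proof}

From now on, a prime marks the value of a quantity after an insertion.

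\begin{lem}\label{PA}
An $x$-insertion leaves $P_y$, $P_z$ and $A_x$ unchanged, and
$$P'_x=P_x+N(P_y+P_z)+\sigma,$$
$$A'_y=A_y-NA_x-\eta P_z,\qquad A'_z=A_z-NA_x+\eta P_y .$$
\end{lem}

\begin{proof}
Only letters $x$ are added, and their number is $N(n-1)+i+j$, with $n=P_y+P_z$. The number of new letters before $a_t$, minus the number of new letters after $a_t$, is
$$\eta+N\big((t-1)-(n-t)\big).$$
Sum this over the indices $t$ such that $a_t=y$. The pairs of letters $y$ cancel, and we get $A'_z-A_z=\eta P_y-NA_x$. Summing over the indices such that $a_t=z$ gives $-(A'_y-A_y)=\eta P_z+NA_x$.
\end{proof}

The vectors $P$ and $A$ grow quickly along a chain, which makes it hard to aim directly at $A=0$. We remove $P$ from the formulas by a change of variable.

\begin{defi}
A \emph{marked word} is a pair $(u,X)$, with $u$ non-constant and $X\in\Z^3$. We associate with it the vector $W=A+X\times P$, that is,
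$$W_x=A_x+X_yP_z-X_zP_y .$$
An $x$-insertion acts on the mark $X$ by leaving $X_y$ and $X_z$ unchanged and setting
\begin{equation}\label{X}
X'_x=X_x+N(X_y+X_z)-\eta .
\end{equation}
\end{defi}

\begin{lem}\label{W}
An $x$-insertion leaves $W_x$ unchanged, and
$$W'_y=W_y-NW_x+\sigma X_z,\qquad W'_z=W_z-NW_x-\sigma X_y .$$
\end{lem}

\begin{proof}
None of the terms of $W_x$ changes. Since $W_y=A_y+X_zP_x-X_xP_z$, Lemma \ref{PA} gives
\begin{align*}
W'_y-W_y&=-NA_x-\eta P_z+X_z\big(N(P_y+P_z)+\sigma\big)-\big(N(X_y+X_z)-\eta\big)P_z\\
&=-NW_x+\sigma X_z .
\end{align*}
Since $W_z=A_z+X_xP_y-X_yP_x$, it also gives
\begin{align*}
W'_z-W_z&=-NA_x+\eta P_y+\big(N(X_y+X_z)-\eta\big)P_y-X_y\big(N(P_y+P_z)+\sigma\big)\\
&=-NW_x-\sigma X_y .\qedhere
\end{align*}
\end{proof}

So the evolution of $(X,W)$ does not depend on the word. We may choose the mark freely once, and if we then reach $X=W=0$, the resulting word is fair. The following marked words are easy to control, because for them the term in $\sigma$ can outweigh the term $NW_x$.

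\begin{defi}
A marked word is \emph{$x$-tuned} if
$$X_y=-X_z\in\{3,-3\},\qquad W_x\in\{1,-1\},\qquad W_y\equiv W_z\equiv X_x \pmod 2 .$$
It is \emph{tuned} if it is $x$-tuned for some $x$.
\end{defi}

Proposition \ref{tune} produces a tuned word, and Proposition \ref{finish} turns it into a fair word. The first one requires an approximation lemma.

\begin{lem}\label{pump}
Every non-constant word is mapped by some chain to a word which satisfies, for some letter $x$ and some $\kappa\in\{1,-1\}$,
$$P_z\equiv1 \pmod 6\qquad\text{and}\qquad |A_x-3\kappa(P_y+P_z)|<P_z .$$
\end{lem}

\begin{proof}
Let $\rho(u,x)=A_x/(P_y+P_z)$. Call the pair $(u,x)$ \emph{prepared} if $P_z\equiv1\pmod 6$ and $P_z\ge P_y$.

Take any pair $(u,x)$ with $u$ non-constant, and fix $\theta\in(-1,1)$. For each $N$, choose $\sigma\in\{0,\dots,5\}$ such that $P'_x\equiv1\pmod6$. Then choose $\eta\equiv N+\sigma\pmod 2$ with $|\eta-\theta N|\le1$. For large $N$, these parameters define an $x$-insertion and $P'_x\ge P_z$, so $(u',y)$ is prepared. By Lemma \ref{PA},
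$$\lim_{N\to\infty}\rho(u',y)=\lim_{N\to\infty}\frac{A'_y}{P_z+P'_x}=-\rho(u,x)-\theta\,\frac{P_z}{P_y+P_z}.$$

After one such step, we may assume that $(u,x)$ is prepared. Then $P_z/(P_y+P_z)\ge1/2$, so $-\rho(u',y)$ can be made arbitrarily close to any number at distance less than $1/2$ from $\rho(u,x)$. Hence, as long as the distance from $\rho$ to $\{3,-3\}$ is at least $1/2$, one more step decreases it by at least $1/4$. We end with a prepared pair such that $|\rho-3\kappa|<1/2$. For this pair, $|A_x-3\kappa(P_y+P_z)|<(P_y+P_z)/2\le P_z$.
\end{proof}

\begin{prop}\label{tune}
Every non-constant word is mapped by some chain to a word which is tuned for a suitable mark.
\end{prop}

\begin{proof}
Start from the word given by Lemma \ref{pump}, and let
$$B=A_x-3\kappa(P_y+P_z),\qquad K=A_y+3\kappa(P_x+P_z)-1-NB ,$$
where $N$ is a large integer. As $P_z$ is prime to 3, there is $\sigma$ with $0\le\sigma<P_z$ such that
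$$\eta=(K+3\kappa\sigma)/P_z$$
is an integer. As $P_z$ is odd, (\ref{parity}) shows that $B$ is odd and that $A_y\equiv P_x \pmod 2$. Hence $\eta+\sigma\equiv K\equiv N\pmod2$. Moreover, $(|\sigma|+|\eta|)/N$ tends to $|B|/P_z<1$. So, for large $N$, these parameters define an $x$-insertion.

Apply it, and give the new word the mark $X_x=-3\kappa$, $X_y=P_y$, $X_z=3\kappa$. By Lemma \ref{PA}, this marked word has
$$W_y=A'_y+3\kappa(P'_x+P_z)=1+K-\eta P_z+3\kappa\sigma=1 .$$
By (\ref{parity}), both $W_z=A'_z-3\kappa P_y-P_yP'_x$ and $W_x=A_x+P_yP_z-3\kappa P_y$ have the parity of $P_y=X_y$. Thus the marked word is $y$-tuned.
\end{proof}

The next lemma describes what one insertion can do to a tuned word.

\begin{lem}\label{control}
Let $(u,X)$ be $x$-tuned, and let $\xi,\lambda$ be integers of the same parity. There is an $x$-insertion with $i,j\ge1$ such that
$$X'_x=\xi,\qquad W'_y=\lambda,\qquad W'_z=\lambda-(W_y-W_z).$$
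\end{lem}

\begin{proof}
Let $t=\lambda-W_y$. For a large integer $m$, set
$$\eta=X_x-\xi,\qquad \sigma=mW_xX_z/3,\qquad N=3m-tW_x .$$
We have $|\sigma|=m$ and $t\equiv\eta\pmod 2$. So $N-|\sigma|-|\eta|=2m-tW_x-|\eta|$ is even and positive, and the parameters define an insertion with $i,j\ge1$. Since $X_y=-X_z$, equation (\ref{X}) gives $X'_x=\xi$. By Lemma \ref{W}, both $W_y$ and $W_z$ change by $-NW_x+\sigma X_z=t$.
\end{proof}

An $x$-insertion cannot change $W_y-W_z$ here. However, we can reduce this difference by using the three letters in turn.

\begin{lem}\label{drift}
Every tuned word is mapped by some chain to a marked word which, for some $x$, is $x$-tuned and satisfies $W_y=W_z$.
\end{lem}

\begin{proof}
For an $x$-tuned word, consider the odd integer $E=W_x+W_y-W_z$. Apply Lemma \ref{control} with $\xi=X_y$ and with $\lambda\in\{1,-1\}$ the sign of $E$. Then $X'_z=-X'_x=\pm3$ and $W'_y=\lambda$, while $W'_z$, $W'_x$ and $X'_y$ are odd. So the new marked word is $y$-tuned, and its associated integer is
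$$E'=W'_y+W'_z-W'_x=2\lambda-E .$$
If $|E|\ge3$, then $|E'|=|E|-2$, and we repeat the step. If $|E|=1$, then $E'=\lambda=W'_y$. This means that $W'_z=W'_x$, which is the required equality for a $y$-tuned word.
\end{proof}

\begin{prop}\label{finish}
For every non-constant word $u$, there is a chain $T$ such that:
\begin{itemize}
\item[a)] $T(u)$ is fair;
\item[b)] for all non-constant words $v_1,v_2$, the word $T(v_1)$ is not the reversal of $T(v_2)$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Proposition \ref{tune}, then Lemma \ref{drift}, then Lemma \ref{control} with $\xi=\lambda=0$. We reach the first line of the following table, for some $\kappa,\tau\in\{1,-1\}$. We continue with four insertions having $N=1$. Their effect is given by (\ref{X}) and Lemma \ref{W}.
$$
\begin{array}{c|c|c|c}
\text{letter inserted}&(\sigma,\eta)&(X_x,X_y,X_z)&(W_x,W_y,W_z)\\ \hline
 & &(0,-3\kappa,3\kappa)&(\tau,0,0)\\
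y&(0,\kappa)&(0,-\kappa,3\kappa)&(\tau,0,0)\\
z&(0,\kappa)&(0,-\kappa,\kappa)&(\tau,0,0)\\
y&(\kappa\tau,0)&(0,0,\kappa)&(0,0,0)\\
z&(0,\kappa)&(0,0,0)&(0,0,0)
\end{array}
$$
Let $T$ be the whole chain. At the end $A=W-X\times P=0$, which proves a).

Now apply $T$ to any non-constant word. The last $x$-insertion has $i,j\ge1$, so its output begins and ends with $x$. If $\kappa=1$, the two $z$-insertions of the table have $(i,j)=(1,0)$. Then every image under $T$ begins with $z$ and does not end with $z$. If $\kappa=-1$, they have $(i,j)=(0,1)$, and every image ends with $z$ and does not begin with $z$. This proves b).
\end{proof}

We now carry out the construction on one word.

\begin{prop}\label{explicit}
Let $e_1e_2e_3\cdots=(132)^\omega$ and
$$w_*=1\,3\,1\,3\;2^{8}\left(\prod_{n=1}^{914}e_n^{\,n+9}\right)2^{920}\;1^{431}\;3^{15}\;2^{6}\;1^{3}\;3 .$$
Then $\Pal(w_*)$ has a fair factor $u_*$ which begins with $1$ and ends with $2$.
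\end{prop}

\begin{proof}
Start from the factor $3111$ of $\Pal(1113)$. Lemma \ref{PA} gives:
$$
\begin{array}{c|c|c}
\text{insertion}&P&A\\ \hline
 &(3,0,1)&(0,3,0)\\
{[2;6;6,0]}&(3,24,1)&(-12,3,-36)\\
{[3;15;0,15]}&(3,24,406)&(888,498,-36)\\
{[1;431;431,0]}&(185333,24,406)&(888,-557216,-372420)
\end{array}
$$
Mark the last word with $X=(-3,-2,3)$, so that $W=(4,1,-1826)$. The insertion $[2;920;0,5]$ then gives $X=(-3,3,3)$ and $W=(1829,1,-1)$.

Put $e_0=2$. For $n\ge 0$, let $S_n$ be the state
$$(X_x,X_y,X_z)=(-1)^n(3,-3,3),\qquad (W_x,W_y,W_z)=(-1)^n(-1,2n+1,1),$$
where $x=e_n$. Since $e_{914}=3$, we have reached $S_{914}$. In the state $S_n$ with $n\ge1$, apply the $x$-insertion with
$$N=n+9,\qquad\sigma=-(n+3),\qquad\eta=6(-1)^n .$$
It gives $X'_x=-3(-1)^n$, $W'_y=(-1)^n$ and $W'_z=(-1)^n(1-2n)$. As $e_{n-1}=y$, this is the state $S_{n-1}$. So we arrive at $S_0$, and we finish as follows:
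$$
\begin{array}{c|c|c}
\text{insertion}&(X_1,X_2,X_3)&(W_1,W_2,W_3)\\ \hline
 &(3,3,-3)&(1,-1,1)\\
{[2;8;4,1]}&(3,0,-3)&(0,-1,0)\\
{[3;1;1,0]}&(3,0,-1)&(0,-1,0)\\
{[1;1;1,0]}&(1,0,-1)&(0,-1,0)\\
{[3;1;0,0]}&(1,0,0)&(0,0,0)\\
{[1;1;1,0]}&(0,0,0)&(0,0,0)
\end{array}
$$
The resulting word $u_*$ is fair, begins with 1 and ends with 2. By Lemma \ref{chain}, it is a factor of $\Pal(w_*)$.
\end{proof}

We can now state the main result. From here to the end of the section, $\A=\{1,\dots,d\}$ with $d\ge3$.

\begin{thm}\label{main}
For every $r\ge2$, there is a word $w_r\in\{1,2,3\}^*$ with the following property. Every episturmian sequence whose directive sequence has $w_r$ as a factor contains $r$ distinct factors which are pairwise 3-binomially equivalent. One can take $w_2=w_*$.
\end{thm}

\begin{proof}
Suppose that $C$ is a nonempty set of pairwise 3-binomially equivalent non-constant factors of $\Pal(w)$, with $w\in\{1,2,3\}^*$. Apply Proposition \ref{finish} to one element of $C$, and let $v$ be the label of the chain $T$ obtained. By Lemma \ref{chain}, the set $T(C)$ consists of $|C|$ equivalent factors of $\Pal(vw)$. One of them is fair, so all of them are. By Lemma \ref{fair}, their reversals lie in the same 3-binomial class. These reversals are factors of the palindrome $\Pal(vw)$, and none of them is in $T(C)$, by Proposition \ref{finish} b). Thus $\Pal(vw)$ has $2|C|$ equivalent non-constant factors.

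Starting from $w=12$ and $C=\{12\}$ and repeating this step, we obtain a word $w_r$ such that $\Pal(w_r)$ has $r$ distinct equivalent factors. For $r=2$, we may instead take $w_*$ and the factors $u_*$ and $\widetilde{u_*}$.

If the directive sequence of $s$ begins with $v'w_r$, then the images of these $r$ words under $L_{v'}$ are factors of $s$, by Lemma \ref{factor}. They are distinct, and they are equivalent by Lemma \ref{cong}.
\end{proof}

When the pattern recurs, a positive proportion of the factors is affected for infinitely many lengths.

\begin{prop}\label{linear}
Let $s$ be an episturmian sequence whose directive sequence contains $w_*$ infinitely often. Then, for infinitely many $n$,
$$b^2_s(n)\le b^3_s(n)\le p_s(n)-\frac{n}{2|u_*|}.$$
\end{prop}

\begin{proof}
Let $vw_*$ be a prefix of the directive sequence. Put $f=L_v(u_*)$, $g=L_v(\widetilde{u_*})$, $n=|f|$ and $h=n/|u_*|$. Then $f\ne g$ and $f\sim_3g$. By Lemma \ref{factor}, the words $f\,\Pal(v)$ and $g\,\Pal(v)$ are factors of $s$, and both begin with $\Pal(v)$. For every letter $a$,
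$$|L_v(a)|=|\Pal(va)|-|\Pal(v)|\le|\Pal(v)|+1,$$
so $h\le|\Pal(v)|+1$. Hence $\Pal(v)$ has at least $h$ prefixes $q$ with $|q|<h$. Each of them is a common prefix of $f$ and $g$. The conjugates $q^{-1}fq$ and $q^{-1}gq$ are distinct factors of $s$ of length $n$, and they are 3-binomially equivalent by Lemma \ref{cong}.

If $f$ is an $e$-th power, then $e$ divides $P(f)$. Since the matrix of $L_v$ has determinant 1, $e$ also divides $P(u_*)$, so $e\le|u_*|$. The primitive root of $f$ therefore has length at least $h$, and the words $q^{-1}fq$ are pairwise distinct. So at least $h$ factors of length $n$ lie in classes with two or more elements, and $p_s(n)-b_s^3(n)\ge h/2$.

Finally, $n$ increases strictly when $v$ is extended, because $u_*$ is non-constant. So we obtain infinitely many values of $n$.
\end{proof}

In particular, the conjecture of Lejeune, Rigo and Rosenfeld is false:

\begin{cor}\label{false}
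Let $d\ge3$.
\begin{itemize}
\item[a)] The standard Arnoux--Rauzy sequence $s$ directed by $(w_*\,4\,5\cdots d)^\omega$, that is by $w_*^\omega$ if $d=3$, is a fixed point of a primitive morphism and satisfies
$$\liminf_{n\to\infty}\frac{b^2_s(n)}{p_s(n)}\le\liminf_{n\to\infty}\frac{b^3_s(n)}{p_s(n)}<1 .$$
\item[b)] Let $\nu$ be an ergodic shift-invariant probability measure on $\A^\omega$ with full support, such as the uniform Bernoulli measure. For $\nu$-almost every $\Delta$, the sequences directed by $\Delta$ are Arnoux--Rauzy, satisfy the inequalities of a), and have arbitrarily large 3-binomial classes of factors.
\end{itemize}
\end{cor}

\begin{proof}
Let $w=w_*\,4\,5\cdots d$. By Lemma \ref{justin}, the sequence in a) is fixed by $L_w$, which is primitive because $w$ contains every letter. The inequalities follow from Proposition \ref{linear} and $p_s(n)=(d-1)n+1$. For b), the ergodic theorem shows that almost every $\Delta$ contains every finite word infinitely often. So Theorem \ref{main} and Proposition \ref{linear} apply.
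\end{proof}

\section{Cassaigne--Selmer sequences}

Consider the injective morphisms
$$c_1:\ 1\mapsto1,\ 2\mapsto13,\ 3\mapsto2,\qquad\qquad c_2:\ 1\mapsto2,\ 2\mapsto13,\ 3\mapsto3 .$$
The Cassaigne--Selmer sequences \cite{cll} are generated by infinite products $c_{i_1}c_{i_2}\cdots$. We only use the fact that a sequence with directive sequence $c_{i_1}c_{i_2}\cdots$ is, for each $n$, the image of some sequence under $c_{i_1}\circ\dots\circ c_{i_n}$.

The factors of these sequences need not be closed under reversal. We therefore follow two non-constant words $u,v$ at once. Let $P=P(u)$ and $Q=P(v)$. For a mark $X\in\Z^3$, define
$$Y=X+P-Q,\qquad \Omega=A(u)-A(v)+X\times P+Y\times Q .$$
If $X=Y=\Omega=0$, then $u\sim_2v$. We denote by $[x;N;i,j;k,\ell]$ the operation which applies $[x;N;i,j]$ to $u$ and $[x;N;k,\ell]$ to $v$, and replaces $X_x$ by
$$X'_x=X_x+N(X_y+X_z)+k-i .$$
The operations $c_1$ and $c_2$ apply the morphism to both words, and its matrix to $X$.

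\begin{lem}\label{two}
The operation $[x;N;i,j;k,\ell]$ leaves $Y_y$, $Y_z$ and $\Omega_x$ unchanged. With $\alpha=i+k-N$ and $\beta=j+\ell-N$, it gives
\begin{align*}
Y'_x&=Y_x+N(Y_y+Y_z)+j-\ell,\\
\Omega'_y&=\Omega_y-N\Omega_x+\alpha X_z+\beta Y_z,\\
\Omega'_z&=\Omega_z-N\Omega_x-\alpha X_y-\beta Y_y .
\end{align*}
The operations $c_1$ and $c_2$ transform $Y$ in the same way as $X$, and give respectively
\begin{align*}
X'&=(X_1+X_2,\,X_3,\,X_2),&\Omega'&=(-\Omega_1,\ -\Omega_3+X_2-Y_2,\ \Omega_1-\Omega_2),\\
X'&=(X_2,\,X_1,\,X_2+X_3),&\Omega'&=(\Omega_3-\Omega_2,\ -\Omega_1+X_2-Y_2,\ -\Omega_3).
\end{align*}
\end{lem}

\begin{proof}
The claims on $Y$ and $\Omega_x$ follow from Lemma \ref{PA}. Expanding as in Lemma \ref{W}, we find
\begin{align*}
\Omega'_y-\Omega_y&=-N\Omega_x+(j-k)(P_z-Q_z)+(i+j-N)X_z+(k+\ell-N)Y_z,\\
\Omega'_z-\Omega_z&=-N\Omega_x-(j-k)(P_y-Q_y)-(i+j-N)X_y-(k+\ell-N)Y_y,
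\end{align*}
and we substitute $P-Q=Y-X$. For the morphisms, counting pairs of letters gives
$$A(c_1(u))=(-A_1,\,-A_3-P_2,\,A_1-A_2),\qquad A(c_2(u))=(A_3-A_2,\,-A_1-P_2,\,-A_3).$$
The term $-P_2$ comes from the pairs inside the blocks $13$. The vectors $X\times P$ and $Y\times Q$ transform by the same rules without this term. We conclude with $Q_2-P_2=X_2-Y_2$.
\end{proof}

\begin{thm}\label{cs}
There is a finite product $\varphi$ of the morphisms $c_1$ and $c_2$ such that $\varphi(t)$ has two distinct 2-binomially equivalent factors for every $t\in\{1,2,3\}^\omega$. Hence $b^2_s\ne p_s$ for every Cassaigne--Selmer sequence $s$ whose directive sequence contains this product.
\end{thm}

\begin{proof}
We have $c_1^2=L_1$, and $c_2^2$ is the mirror image $1\mapsto13$, $2\mapsto23$, $3\mapsto3$ of $L_3$. So, if a non-constant word occurs infinitely often in a sequence $t$, its image under $[1;N;i,j]$ occurs infinitely often in $c_1^{2N}(t)$, and its image under $[3;N;i,j]$ occurs infinitely often in $c_2^{2N}(t)$.

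For any $t$, the word $11$ occurs infinitely often in $c_1^4(t)$. Its image under $c_1c_2^8c_1c_2^4$ is $(1\,2222\,13\,2222\,13\,2222)^2$, which contains
$$u=13\,2222\,13\,2222\,1\,222\qquad\text{and}\qquad v=2222\,1\,2222\,13\,2222\,13 .$$
It is therefore enough to transform $(u,v)$ into a pair of distinct equivalent words, using $c_1$, $c_2$ and insertions of the letters 1 and 3. We have
$$P=(3,11,2),\quad Q=(3,12,2),\quad A(u)=(-14,0,9),\quad A(v)=(16,-4,-12).$$
We choose $X=(-2,2,-1)$ and apply Lemma \ref{two} as follows. The middle block is performed for $m=20,19,\dots,1$, each time starting from $\Omega=(-1,2m+1,1)$.
$$
\begin{array}{c|c|c|c}
\text{operation}&X&Y&\Omega\\ \hline
 &(-2,2,-1)&(-2,1,-1)&(-1,6,-34)\\
{[1;17;17,1;0,0]}&(-2,2,-1)&(-1,1,-1)&(-1,39,-1)\\
c_2&(2,-2,1)&(1,-1,0)&(-40,2,1)\\
{[3;21;0,1;1,0]}&(2,-2,2)&(1,-1,1)&(-1,41,1)\\ \hline
c_1&(0,2,-2)&(0,1,-1)&(1,-2,-2m-2)\\
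{[1;m+3;2,0;0,1]}&(-2,2,-2)&(-1,1,-1)&(1,2m-1,-1)\\
c_2&(2,-2,0)&(1,-1,0)&(-2m,0,1)\\
{[3;m+2;0,1;2,0]}&(2,-2,2)&(1,-1,1)&(-1,2m-1,1)\\ \hline
c_1&(0,2,-2)&(0,1,-1)&(1,-2,-2)\\
{[1;1;0,0;0,0]}&(0,2,-2)&(0,1,-1)&(1,0,0)\\
c_2&(2,0,0)&(1,0,0)&(0,0,0)\\
{[1;2;2,0;0,1]}&(0,0,0)&(0,0,0)&(0,0,0)
\end{array}
$$
The two final words are 2-binomially equivalent. The first one begins with $11$. The second one does not, since an image under $c_2$ contains no $11$ and the last operation has $k=0$. So they are distinct. The last claim of the theorem follows from Lemma \ref{cong} and the injectivity of $c_1$ and $c_2$.
\end{proof}

\section{Concluding remarks}

Two questions remain open.

The first one concerns higher orders. The argument by reversal stops at order 3, and we do not know whether there is an integer $k$ such that $b^k_s=p_s$ for every ternary Arnoux--Rauzy sequence $s$. By Corollary \ref{false}, such an integer would be at least 4.

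The second one is to characterize the episturmian sequences with $b^2_s=p_s$, as was done for balance in \cite{pv}. By Lemmas \ref{cong} and \ref{factor}, their directive sequences are those which avoid every word $w$ such that $\Pal(w)$ has two distinct 2-binomially equivalent factors. They form a subshift, which contains $(123)^\omega$ by \cite{lrr} and which avoids $w_*$. We do not claim that our pattern is minimal: the factor $u_*$ has more than $10^{2300}$ letters. It would be interesting to find the shortest forbidden words, and to decide whether this subshift is sofic.

\begin{thebibliography}{99}

\bibitem{and} M. Andrieu, A Rauzy fractal unbounded in all directions of the plane, \emph{C. R. Math. Acad. Sci. Paris} 359 (2021), 399--407.

\bibitem{ar} P. Arnoux and G. Rauzy, Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$, \emph{Bull. Soc. Math. France} 119 (1991), 199--215.

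\bibitem{bcs} V. Berth\'e, J. Cassaigne and W. Steiner, Balance properties of Arnoux--Rauzy words, \emph{Internat. J. Algebra Comput.} 23 (2013), 689--703.

\bibitem{cfz} J. Cassaigne, S. Ferenczi and L. Q. Zamboni, Imbalances in Arnoux--Rauzy sequences, \emph{Ann. Inst. Fourier} 50 (2000), 1265--1276.

\bibitem{cll} J. Cassaigne, S. Labb\'e and J. Leroy, Almost everywhere balanced sequences of complexity $2n+1$, \emph{Mosc. J. Comb. Number Theory} 11 (2022), 287--333.

\bibitem{cer} A. \v{C}ern\'y, On fair words, \emph{J. Autom. Lang. Comb.} 14 (2009), 163--174.

\bibitem{djp} X. Droubay, J. Justin and G. Pirillo, Episturmian words and some constructions of de Luca and Rauzy, \emph{Theoret. Comput. Sci.} 255 (2001), 539--553.

\bibitem{jus} J. Justin, Episturmian morphisms and a Galois theorem on continued fractions, \emph{RAIRO Theor. Inform. Appl.} 39 (2005), 207--215.

\bibitem{lej} M. Lejeune, Ph.D. thesis, Universit\'e de Li\`ege, 2021.

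\bibitem{lrr} M. Lejeune, M. Rigo and M. Rosenfeld, Templates for the $k$-binomial complexity of the Tribonacci word, \emph{Adv. in Appl. Math.} 112 (2020), 101947.

\bibitem{pv} G. Paquin and L. Vuillon, A characterization of balanced episturmian sequences, \emph{Electron. J. Combin.} 14 (2007), R33.

\bibitem{ric} G. Richomme, On some 2-binomial coefficients of binary words: geometrical interpretation, partitions of integers, and fair words, arXiv:2510.07159.

\bibitem{rs} M. Rigo and P. Salimov, Another generalization of abelian equivalence: binomial complexity of infinite words, \emph{Theoret. Comput. Sci.} 601 (2015), 47--57.

\bibitem{viv} L. Vivion, New examples of words for which binomial complexities and subword complexity coincide, arXiv:2509.11172, version of February 2026.

\end{thebibliography}

\end{document}
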